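\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}
\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{defn}{\begin{dfn} \rm }{\end{dfn}}
\newenvironment{rmk}{\begin{remark} \rm }{\hfill $\Box$ \end{remark}}
\newenvironment{prf}{\noindent {\it Proof:} \ }{\hfill $\Box$\medskip}

\newcommand\od{\mathrm{d}}
\newcommand\ri{\mathrm{i}}
\newcommand\p{\partial}
\newcommand{\Ld}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\ta}{\theta}
\newcommand{\vp}{\varphi}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
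\newcommand\sE{\mathscr{E}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\boldsymbol{\delta}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Solitons, Coxeter elements and the zero-dispersion limit of Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the zero-dispersion limit of the Drinfeld--Sokolov hierarchy of every untwisted affine Kac--Moody algebra, for all flows and all real times. Any bounded, compactly supported initial datum with values in a Weyl chamber is a weak limit, together with all its conserved densities, of regular multi-soliton solutions. For every such soliton ensemble the rescaled logarithm of the tau function converges, up to an affine function, to the maximum of one explicit concave functional. The limit has finite speed of propagation. It agrees with the classical dispersionless solution until breaking, and it satisfies the Whitham equations wherever it has finitely many bands.
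\end{abstract}

\tableofcontents

\section{Introduction}

In 1983 Lax and Levermore \cite{LL} found the limit, as $\ep\to0$, of solutions of the Korteweg--de Vries (KdV) equation
\[
u_t=\frac32uu_x+\frac{\ep^2}{4}u_{xxx}.
\]
For $\ep=0$ the solutions break in finite time, and after that time the equation with $\ep=0$ no longer describes the limit. Lax and Levermore replaced an initial datum with a single extremum by a reflectionless one. The tau function is then a finite sum of positive terms, and $\ep^2\log\tau$ tends to the maximum of a quadratic functional. This variational problem gives the weak limit of $u$ at all times, and after breaking it leads to the modulation equations of Whitham and of Flaschka, Forest and McLaughlin \cite{FFM}.

The theory was later extended to periodic data \cite{Ve}, to the Toda lattice \cite{DM} and to the defocusing nonlinear Schr\"odinger hierarchy \cite{JLM}, and it was refined by Riemann--Hilbert methods \cite{DVZ, KMM}. All these systems have a spectral problem of order two. For order three, soliton ensembles of the three-wave system were studied in \cite{BJM}, and the hydrodynamics of Boussinesq solitons was derived in \cite{BD}. We know of no published result of Lax--Levermore type for a general Lie algebra.

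The analogues of KdV for a general simple Lie algebra are the Drinfeld--Sokolov hierarchies \cite{DS}. Their topological tau functions generate the Fan--Jarvis--Ruan--Witten (FJRW) invariants \cite{FJR, LRZ}, and in that setting $\ep$ counts the genus. Cafasso and Wu \cite{CW} wrote Drinfeld--Sokolov tau functions as Szeg\H{o}--Widom constants and used this to compute the genus expansion as a formal series in the times. Such a series cannot be followed through a gradient catastrophe of its genus zero part. The question that remains is what the leading term of $\log\tau$ is beyond the catastrophe.

We answer it in Theorem \ref{mainthm} for the simply-laced types, and in Theorem \ref{thm-red} for the others. The dispersionless phase space contains a distinguished real domain $\cU$, which is a copy of a Weyl chamber. To any bounded measurable map $v_0:\R\to\cU$ with compact support we attach an explicit convex function $F$ of all the times, and we prove the following.
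\begin{itemize}
\item[(i)] There are ensembles of globally regular multi-soliton solutions whose conserved densities at time zero all tend weakly to those of $v_0$.
\item[(ii)] For \emph{every} such ensemble, $\ep^2\p_j\p_k\log\tau$ tends weakly to $\p_j\p_kF$ at all real times.
\item[(iii)] The limit has finite speed of propagation, and it equals the classical solution of the dispersionless hierarchy as long as that solution exists in $\cU$.
\item[(iv)] In regions with finitely many bands the limit solves the Whitham equations of a Galois cover of the line.
\end{itemize}
No smoothness and no bound on the number of extrema of $v_0$ are needed. As in \cite{LL}, the results concern multi-soliton approximations of the datum, and we do not treat the Cauchy problem with $\ep$-independent data. All convergence statements for the densities are weak. We do not prove that the number of bands is finite.

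Three facts make a uniform treatment possible. First, a bipartite Coxeter element singles out a real form in which all soliton interactions are positive. Second, on $\cU$ the eigenvalues of the dispersionless Lax operator solve a boundary value problem with a maximum principle, and this gives positive soliton densities. Third, an exchange inequality between dominant terms of the tau function shows that the limit does not depend on the ensemble.

The passage from solitons to a variational problem is due to Lax and Levermore. The soliton formula comes from \cite{KW, OTU}. Bipartite Coxeter elements were used in a similar way for scattering matrices by Dorey \cite{Do}, and for Coulomb gases by Kostov \cite{Kos}. The real geometry in Proposition \ref{prp-bdry} is closely related to K.~Saito's work on Coxeter discriminants \cite{Sa}. Equations like \eqref{hodo} appear in generalized hydrodynamics \cite{DSY}.

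The paper is arranged in four further sections.
\begin{itemize}
\item Section 2 fixes the real form and studies the interaction energy of its solitons.
\item Section 3 deals with the dispersionless hierarchy. It represents each point of $\cU$ by a density of solitons and proves a comparison principle.
\item Section 4 contains the variational problem, the main theorem, the description of the limit before and after breaking, and the reduction to the non simply-laced types.
\item Section 5 gives explicit formulas and applies the results to topological solutions.
\end{itemize}

\section{Tau functions and positive solitons}

Until Section \ref{sec-red}, $\mathring\fg$ is a simply-laced simple Lie algebra of rank $\ell$ and Coxeter number $h$, and $\om:=e^{2\pi\ri/h}$. Roots have square length $2$.

\subsection{Review of Drinfeld--Sokolov hierarchies}

We use the conventions of \cite{CW, Wu}. The set of exponents of the affine algebra, counted with multiplicity, is $\sE$. The generators of the principal Heisenberg subalgebra satisfy $[\Ld_j,\Ld_k]=j\dt_{j,-k}c$ and $\Ld_{j+h}=z\Ld_j$. The times are $\bt=(t_j)_{j\in\sE_{>0}}$, with finitely many nonzero entries, and we write $x=t_1$ and $\p_j=\p/\p t_j$. A change of the generators only changes the times linearly.

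We recall two facts about a solution with Lax operator $\p+\Ld+q$ and tau function $\tau$; see \cite{Wu} and \cite[\S3.2]{CW}.
\begin{itemize}
\item The functions $\Om_{jk}=\p_j\p_k\log\tau$ are gauge invariant differential polynomials in $q$. The $\Om_{1k}$ with $k<h$ are coordinates on the phase space, and the hierarchy reads $\p_j\Om_{1k}=\p_1\Om_{jk}$.
\item There is a differential polynomial $U$ in $q$, of negative principal degree, such that
\[
\Psi=e^U\exp\Big(-\sum_jt_j\Ld_j+\sum_j\frac{\p_j\log\tau}{j}\Ld_{-j}\Big)
\]
satisfies $\p_j\Psi=-M_j\Psi$ with $M_j\in\mathring\fg[z]$. The matrix $M_1$ is a constant multiple of $\Ld+q$.
\end{itemize}
The dispersion parameter is introduced by $\bt\mapsto\bt/\ep$. The \emph{dispersionless hierarchy} is obtained by dropping all derivatives of $q$ from $\Om_{jk}$.

The elements $H_j:=\Ld_j|_{z=1}$ span a Cartan subalgebra $\fh$, and $H_1$ is regular. They satisfy $(H_j,H_{-j})=h$ and $wH_j=\om^jH_j$, where $w$ is a Coxeter element of the Weyl group $W$ \cite{Ko59}. Let $P=(P_1,\dots,P_\ell)$ be homogeneous basic invariants, with $\deg P_\ell=h$ and $P_\ell(H_1)=1$.

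Suppose that $q$ is constant, and put $z=\zeta^h$. By the second fact above, the $M_j$ are simultaneously conjugate to
\begin{equation}\label{kj}
k_j=H_j\zeta^j-\sum_{l\in\sE_{>0}}\frac{\Om_{jl}}{l}H_{-l}\zeta^{-l}.
\end{equation}
By \cite{Ko63}, $M_1$ is regular for every $z$, and the gradients of the invariants form a basis of its centralizer. Hence
\begin{equation}\label{kostant}
P_n(k_1)=v_n+\dt_{n\ell}\,z,\qquad k_j=\sum_{n=1}^\ell f_{jn}(z,v)\nabla P_n(k_1),
\end{equation}
where $v=(v_1,\dots,v_\ell)$ are coordinates on the constant gauge classes and the $f_{jn}$ are polynomials. From now on $\Om_{jk}(v)$ denotes the dispersionless density. In view of \eqref{kj}, the dispersionless hierarchy is
\begin{equation}\label{disp}
\p_jk_1=\p_1k_j .
\end{equation}

\subsection{A real form}

Let $\fh_\R$ be the real span of the roots; bars, $\re$ and $\im$ refer to it. Colour the nodes of the Dynkin diagram as $I=I_+\sqcup I_-$, so that adjacent nodes $i\sim i'$ have different colours. Since all Coxeter elements are conjugate, we may choose the simple roots $\al_i$ so that $w=s_-s_+$, where $s_\pm$ is the product of the reflections $s_i$ with $i\in I_\pm$. Put
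\[
\beta_i:=\pm\al_i\quad(i\in I_\pm),\qquad V_\pm:=\sum_{i\in I_\pm}\R\beta_i .
\]
Roots of one colour are orthogonal, and $(\beta_i,\beta_{i'})=1$ for $i\sim i'$. Therefore
\begin{equation}\label{avg}
(\beta_i,y)=\frac12\sum_{i'\sim i}(\beta_{i'},y)\qquad\hbox{for } i\in I_\pm,\ y\in V_\mp .
\end{equation}

The antilinear involution $H\mapsto-s_+\bar H$ preserves each eigenspace of $w$, and the bilinear form is real on its fixed set. We choose all the $H_j$ to be fixed by it, and \emph{we take the times to be real}. We also choose the $P_n$ to be real on $\ri\fh_\R$, that is, $P_n(-\bar k)=\overline{P_n(k)}$.

Let $\Sigma$ be the closed sector $0\le\arg\zeta\le\pi/h$, which $z=\zeta^h$ maps onto the closed upper half-plane. Its boundary rays $\Sigma_\pm$ lie over $\pm z\ge0$. Our choice of the $H_j$ gives
\begin{equation}\label{realH}
-\overline{H_j\zeta^j}=s_\pm H_j\zeta^j\qquad\hbox{on }\Sigma_\pm .
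\end{equation}

A soliton will be labelled by a point $a=(i,s)$ of $\cS:=I\times(0,\infty)$. For $i\in I_\pm$, let $\zeta_a\in\Sigma_\pm$ be the point with $|\zeta_a|=s^{1/h}$; we call $\Sigma_\pm$ the \emph{ray of $i$}. By \eqref{realH} the functions
\[
\ta_j(a):=(\beta_i,H_j)\zeta_a^j,\qquad \ta_\bt:=\sum_jt_j\ta_j
\]
are real. Write $\ta_1(a)=m_is^{1/h}$. Then \eqref{avg} gives $\sum_{i'\sim i}m_{i'}=2\cos(\pi/h)\,m_i$, so $(m_i)$ is a Perron--Frobenius vector of the Dynkin diagram. We fix the sign of $H_1$ by $m_i>0$.

\subsection{Solitons and their energy}

For $a=(i,s)$ write $\beta_a=\beta_i$, and put
\begin{equation}\label{Aab}
A(a,b):=\prod_{p=0}^{h-1}(\zeta_a-\om^p\zeta_b)^{(\beta_a,w^p\beta_b)}.
\end{equation}
The next statement combines the vertex operator solutions of the Kac--Wakimoto hierarchy \cite{KW, OTU} with the identification of its tau functions as Drinfeld--Sokolov tau functions \cite{HM, Wu}.

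\begin{prp}
For distinct $a_1,\dots,a_N\in\cS$ and arbitrary constants $c_1,\dots,c_N$,
\begin{equation}\label{tau}
\tau(\bt)=\sum_{S\subseteq\{1,\dots,N\}}\ \prod_{n\in S}e^{(\ta_\bt(a_n)-c_n)/\ep}\prod_{\substack{m,n\in S\\ m<n}}A(a_m,a_n)
\end{equation}
is a tau function of the Drinfeld--Sokolov hierarchy with dispersion $\ep$.
\end{prp}

\begin{lem}
One has $A(a,b)>0$ for $a\ne b$. Hence, for real $c_n$, the solution \eqref{tau} is regular at all real times.
\end{lem}
\begin{prf}
The exponents in \eqref{Aab} add up to zero, because $\sum_pw^p=0$. So we may divide every factor by $\zeta_a$. If $a$ has colour $\pm$, the reflection of the plane in the line of $\Sigma_\pm$, combined with $-s_\pm$ on $\fh_\R$, permutes the pairs $(\om^p\zeta_b,w^p\beta_b)$ and fixes $\beta_a$. Thus the non-real factors come in conjugate pairs with equal exponents. A real factor is positive, unless $p=0$ and $a,b$ have the same colour. In that case its exponent is $0$ or $2$.
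\end{prf}

Introduce the $\fh_\R$-valued potential and the symmetric kernel
\[
G_b(\zeta):=\sum_{p=0}^{h-1}w^p\beta_b\log|\zeta-\om^p\zeta_b|,\qquad K(a,b):=-(\beta_a,G_b(\zeta_a))=-\log A(a,b).
\]
We call a map $\C\to\fh_\R$ \emph{equivariant} if it intertwines the reflections in the lines of $\Sigma_\pm$ with $-s_\pm$. Such a map takes values in $V_\pm$ on $\Sigma_\pm$. The maps $G_b$ and $\re H_j\zeta^j$ are equivariant. On $\Sigma$ we have
\begin{equation}\label{split}
G_b=-\beta_bL_b+G^0_b,\qquad L_b(\zeta):=\log\frac{|\zeta|+|\zeta_b|}{|\zeta-\zeta_b|}\ge0,
\end{equation}
where $G^0_b(\zeta)$ is bounded and continuous on $\Sigma\times\cS$. So $K$ is bounded below, and its only singularity is a logarithmic one on the diagonal. Also $K(a,b)\to0$ as $\zeta_b\to0$, locally uniformly in $a$.

Fix $R>0$, and put $\varrho:=R^{1/h}$ and $\cS_R:=I\times(0,R]$. We identify absolutely continuous measures on $\cS_R$ with their densities with respect to $\od s$. For a finite signed measure $\mu=(\mu_i)_{i\in I}$ on $\cS_R$ we write
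\[
G\mu:=\int G_b\,\od\mu(b),\quad K\mu:=\int K(\cdot,b)\,\od\mu(b),\quad
\cD(\mu):=\int K\mu\,\od\mu,\quad Q_j(\mu):=\int\ta_j\,\od\mu .
\]
We say that $\mu$ has \emph{finite energy} if $\cD(|\mu|)<\infty$. We call it \emph{tame} if it is absolutely continuous and each $\int L_b\,\od|\mu_i|(b)$ is finite and continuous on $\Sigma$. A tame measure has finite energy, and $G\mu$ is continuous with $G\mu(0)=0$. A measure dominated by a tame one is tame, since two lower semicontinuous functions with a continuous sum are continuous.

Expanding the logarithms gives
\begin{equation}\label{multipole}
G\mu=-\re\sum_{j\in\sE_{>0}}\frac{Q_j(\mu)}{j}H_{-j}\zeta^{-j},\qquad|\zeta|>\varrho .
\end{equation}

\begin{defn}
Let $\bd$ be a vector of real times and $\mu$ a signed measure of finite energy on $\cS_R$. The pair $(\bd,\mu)$ is \emph{monotone} if the measure $(\ta_{\bd}-K\mu)\,\mu$ is non-negative.
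\end{defn}

\begin{lem}\label{lem-energy}
A finite signed measure on $\cS_R$ is determined by the numbers $Q_j(\mu)$. If $\mu$ has finite energy, then
\begin{equation}\label{dirichlet}
2\pi h\,\cD(\mu)=\int_\C|\nabla G\mu|^2 .
\end{equation}
There is a constant $C_0$, depending only on the $H_j$, such that every monotone pair satisfies
\begin{equation}\label{lip}
\cD(\mu)^{1/2}\le C_0\|\bd\|,\qquad |Q_j(\mu)|\le C_0^2\sqrt j\,\varrho^j\|\bd\|,\qquad\hbox{where }\ \|\bd\|:=\sum_l\sqrt l\,\varrho^l|\dt_l| .
\end{equation}
In particular, $(0,\mu)$ is monotone only if $\mu=0$.
\end{lem}
\begin{prf}
If all $Q_j(\mu)$ vanish, then $G\mu$ vanishes near infinity, and hence off the $2h$ rays that carry its Laplacian. On $\Sigma_\pm$ this Laplacian is $2\pi\sum_{i\in I_\pm}\beta_i\mu_i$, so $\mu=0$.

The components of $G\mu$ are logarithmic potentials of measures of total mass zero. If $\mu$ vanishes near $s=0$, then \eqref{dirichlet} is the classical formula for their energy. The general case follows by restricting $\mu$ to $s>s_0$ and letting $s_0\to0$.

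Integrating over $|\zeta|>\varrho$ only, and using \eqref{multipole} and $H_{j+h}=H_j$, we get
\[
|Q_j(\mu)|\le C_0\sqrt j\,\varrho^j\,\cD(\mu)^{1/2}.
\]
For a monotone pair one also has $\cD(\mu)\le\sum_j\dt_jQ_j(\mu)$. The two inequalities give \eqref{lip}.
\end{prf}

\section{The dispersionless hierarchy on a Weyl chamber}

\subsection{Boundary values of the eigenvalues}

Define
\[
\cU:=P(\ri\fh_\R)\subset\R^\ell .
\]
This set is homeomorphic to a closed Weyl chamber, and its interior $\cU^\circ$ corresponds to the open chamber. It contains the vacuum $v=0$, where $k_1=H_1\zeta$.

\begin{prp}\label{prp-bdry}
For $v\in\cU$ the series $k_1$ extends holomorphically to the interior of $\Sigma$, and continuously to $\Sigma\times\cU$. There are locally bounded functions $r_i\ge0$ on $\cU$ such that the following hold, with $a=(i,s)$.
\begin{itemize}
\item[(i)] $\re k_1\in V_\pm$ on $\Sigma_\pm$.
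\item[(ii)] $(\beta_i,k_1(\zeta_a))>0$ for $s>r_i$, and $(\al_i,k_1(\zeta_a))\in\ri\R_{>0}$ for $s<r_i$.
\item[(iii)] For $i\in I_\pm$, any polynomial in $k_1(\zeta_a)$ that is invariant under the reflections $s_{i'}$, $i'\in I_\pm$, is analytic in $(s,v)$ for $s>0$.
\item[(iv)] The function $\kappa:=(\beta_i,k_1(\zeta_a))^2$ satisfies $\p_s\kappa>0$ for $0<s\le r_i$.
\end{itemize}
\end{prp}

We call $(0,r_i)$ the \emph{band} and $(r_i,\infty)$ the \emph{gap} of the node $i$.

\medskip
\begin{prf}
\emph{Step 1: the extension.} The entries of the Gram matrix $(\nabla P_m,\nabla P_n)$ are invariants of degree less than $2h$. Evaluated at $k_1$, the matrix therefore has the form $B_0+zB_1$, with $B_0,B_1$ real and symmetric. Its determinant $\Delta(z)$ is a constant multiple of $\prod_{\al>0}(\al,k_1)^2$. Since $H_1$ is regular, $\Delta$ has degree $\ell$, with leading coefficient independent of $v$.

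For $v\in\cU^\circ$ the matrix $B_0$ is negative definite, so all zeros of $\Delta$ are real. By continuity this holds on $\cU$. Hence $k_1$ continues to $\im z>0$. As $P$ is a finite map, the cluster set of $k_1$ at a point of $\p\Sigma\times\cU$ is finite and connected. This gives the continuous extension.

\emph{Step 2: a weak form of (i) and (ii) is enough.} Say that $v$ is \emph{good} if (i) holds and there are $r_i\ge0$ with
\[
(\beta_i,k_1(\zeta_a))\ge0\quad(s\ge r_i),\qquad(\al_i,k_1(\zeta_a))\in\ri\R_{\ge0}\quad(0\le s\le r_i).
\]
Then $\al_i$ vanishes on $k_1$ at $z_i:=\pm r_i$, for $i\in I_\pm$.

Suppose that the roots vanishing on $k_1$ at a real point $z_0$ span a space of dimension $d$. The gradients $\nabla P_n$ are orthogonal to this space, so $\Delta$ vanishes at $z_0$ to order at least $d$. Moreover $d\ge\#\{i: z_i=z_0\}$. Since $\deg\Delta=\ell$, both inequalities are equalities at every $z_0$.

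So $\al_i$ vanishes only at $z_i$, which proves (ii). For $z_0\ne0$, the stabilizer of $k_1$ is generated by the commuting reflections $s_i$ with $z_i=z_0$. Near $k_1$, the quotient of $\fh$ by this stabilizer is locally isomorphic to $\fh/W$, which proves (iii). The count also shows that $r_i$, if positive, is a simple zero of $\kappa$.

\emph{Step 3: every $v\in\cU$ is good.} Consider the curve $k=\xi H_1-\xi^{-1}\bar H_1$. Invariance under $w$ shows that $P_1,\dots,P_{\ell-1}$ are constant on it, and that $P_\ell(k)=\xi^h+\xi^{-h}+\mathrm{const}$. So it is the function $k_1$ of some $v$, with $z=\xi^h+\xi^{-h}$, $\xi\in\Sigma$ and $|\xi|\ge1$. Here $\re k=0$ for $|\xi|=1$, and
\[
(\beta_i,k)=m_i(\xi-\xi^{-1})\ \ (i\in I_+),\qquad(\beta_i,k)=m_i(\xi e^{-\pi\ri/h}-\xi^{-1}e^{\pi\ri/h})\ \ (i\in I_-).
\]
Together with \eqref{realH}, this shows that $v$ lies in $\cU^\circ$ and is good, with all $r_i=2$.

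The good points form a closed set, because the $z_i$ are zeros of $\Delta$ and so are locally bounded. It remains to show that this set is open in the connected set $\cU^\circ$.

For real $z$ and $v$ the vector $P(k_1)$ is real, so $-\bar k_1=gk_1$ for some $g\in W$. Let $v^*\in\cU^\circ$ be good; then all its $r_i$ are positive. For $(z,v)$ near $(z_0,v^*)$, the element $g$ must be one that works at $(z_0,v^*)$. By Step 2 these are products of reflections $s_i$ with $i\in I_\pm$ if $\pm z_0>0$, and only the identity if $z_0=0$. For large $|z|$ the element $g$ is constant, as $\Delta$ has no zeros there.

By compactness, (i) holds for $v$ near $v^*$, and each $\kappa$ is real. The unique simple zero of $\kappa$ persists, and so do the signs on both sides of it. Thus $v$ is good.

\emph{Step 4: proof of (iv).} The harmonic function $\re(\beta_i,k_1)$ is non-negative on the ray of $i$ by (ii). It is non-negative on the other ray by (i) and \eqref{avg}. It is $O(|z|^{1/h})$ and not identically zero, so it is positive for $\im z>0$. Since it vanishes on the band, Hopf's lemma gives $\p_s(\beta_i,k_1)\ne0$ there. Hence $\p_s\kappa$ has no zero on $(0,r_i]$, and its sign is given by (ii).
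\end{prf}

\subsection{Densities of solitons}

For $v\in\cU$ and $a=(i,s)$ define
\begin{equation}\label{prho}
p_j(a;v):=\re(\beta_i,k_j(\zeta_a)),\qquad\rho_j(a;v):=-\frac1{2\pi}\,\p_s\im(\al_i,k_j(\zeta_a)).
\end{equation}
By Proposition \ref{prp-bdry}, $p_1$ is positive in the gap and zero in the band, while $\rho_1$ is positive in the band and zero in the gap. We always take $R\ge\max_ir_i$.

\begin{prp}\label{prp-rep}
The function $p_j$ vanishes in the bands, and $\rho_j$ is a tame measure carried by the bands. Moreover
\begin{equation}\label{rep}
\re k_j=\re H_j\zeta^j+G\rho_j,\qquad p_j=\ta_j-K\rho_j,\qquad Q_l(\rho_j)=\Om_{jl}(v).
\end{equation}
\end{prp}
\begin{prf}
The vectors $\nabla P_n(H_1)$ are linearly independent. So a combination $\sum f_n(z)\nabla P_n(k_1)$ with polynomial coefficients cannot tend to zero at infinity unless it vanishes. For large positive $\zeta$, the involution $H\mapsto-s_+\bar H$ fixes $\nabla P_n(k_1)$ and $H_j\zeta^j$. Applying it to \eqref{kostant}, we see that the $f_{jn}$ are real.

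On $\Sigma_\pm$ we have $-\bar k_1=gk_1$, where $g$ is the product of the $s_i$ with $i\in I_\pm$ and $r_i<s$. It follows that $-\bar k_j=gk_j$. Thus $\re k_j\in V_\pm$, and $(\beta_i,k_j)$ is imaginary in the band and real in the gap.

The function $k_j$ is algebraic and continuous. By its Puiseux expansions, the density of $\rho_j$ with respect to $|\od\zeta|$ has an integrable power greater than one. Hence $\rho_j$ is tame.

Extend $\re k_j$ to a continuous equivariant map on $\C$. Its component orthogonal to $V_\pm$ is odd, and so harmonic, across $\Sigma_\pm$. Its $V_\pm$-component is even. By the Cauchy--Riemann equations its Laplacian on $\Sigma_\pm$ is $2\pi\sum_{i\in I_\pm}\beta_i\rho_j(i,s)\,\od s$. So $\re k_j-\re H_j\zeta^j-G\rho_j$ is continuous, harmonic off the origin and zero at infinity, and therefore vanishes.

The second formula in \eqref{rep} is the restriction of the first to the rays. The third follows by comparing \eqref{kj} with \eqref{multipole}.
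\end{prf}

\subsection{A comparison principle}

We write a vector of times as $(x,\bb)$, where $\bb=(b_j)_{j>1}$.

\begin{lem}\label{lem-comp}
There is a constant $C$, depending only on the $H_j$, with the following property. Put
\[
c(\bb):=\sum_{j>1}C^j\varrho^{j-1}|b_j| .
\]
Let $(\bd,\mu)$ be a monotone pair with $\mu$ tame, $\bd=(\dt_1,\bb)$ and $\dt_1\ge c(\bb)$. Then $\ta_{\bd}-K\mu\ge0$ on $\cS_R$, and $\mu\ge0$.
\end{lem}
\begin{prf}
Let $u=\re\sum_j\dt_jH_j\zeta^j+G\mu$ and $u_i=(\beta_i,u)$. On the ray of $i$ we have $u_i=\ta_{\bd}-K\mu$. Let $\chi\in[0,\pi/h]$ be the angle between $\zeta\in\Sigma$ and this ray. By \eqref{realH}, $\re(\beta_i,H_{\pm j})\zeta^{\pm j}$ is a bounded multiple of $|\zeta|^{\pm j}\cos j\chi$. Also $|\cos j\chi|\le2j\cos\chi$, since either $h\ge3$ or $j$ is odd.

By \eqref{multipole} and \eqref{lip}, on an arc $|\zeta|=\lambda\varrho$ with $\lambda>1$,
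\[
u_i\ge\cos\chi\,\Big(m_i\lambda\varrho\,\dt_1-C_1\sum_{j>1}j(\lambda\varrho)^j|b_j|-C_1\|\bd\|\sum_j\sqrt j\,\lambda^{-j}\Big),
\]
with $C_1$ depending only on the $H_j$. Fix $\lambda$ so large that all $m_i\lambda\ge2$ and $C_1\sum_j\sqrt j\,\lambda^{-j}\le1$. The bracket is then at least $\varrho\,(\dt_1-c(\bb))\ge0$, for a suitable $C$.

Suppose that the minimum of $u_i/m_i$, over all $i$ and over $\Sigma\cap\{|\zeta|\le\lambda\varrho\}$, is $-M<0$. Take an $i$ for which it is attained. It is not attained on the arc, nor at the origin. It is not attained on the ray of the other colour either, since there \eqref{avg} gives $u_i/m_i\ge-M\cos(\pi/h)$.

So $u_i$ has an interior minimum in the union of the sector and its mirror image in the ray of $i$. In this double sector the Laplacian of $u_i$ is $4\pi\mu_i$. By monotonicity it is non-positive where $u_i<0$. The strong minimum principle makes $u_i$ constant, which contradicts $u_i(0)=0$. Hence all $u_i$ are non-negative.

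Where $u_i>0$ on the ray of $i$, monotonicity gives $\mu_i\ge0$. At almost every other point the inward normal derivative of $u_i$ exists and is non-negative. It is a positive multiple of the density of $\mu_i$, so $\mu_i\ge0$ there too.
\end{prf}

\section{The zero-dispersion limit}

\subsection{The variational problem}

Let $v_0:\R\to\cU$ be bounded and measurable, with compact support. Define
\begin{align*}
\psi(a,x)&:=\int_{-\infty}^x\rho_1(a;v_0(y))\,\od y,\\
\vp(a,x)&:=x\,\ta_1(a)+\int_{-\infty}^x\big(p_1(a;v_0(y))-\ta_1(a)\big)\,\od y .
\end{align*}
For almost every $a$ both functions are continuous and non-decreasing in $x$, and $\vp\to\pm\infty$ as $x\to\pm\infty$. The function $\vp$ is jointly continuous. By \eqref{rep},
\begin{equation}\label{init}
\vp(\cdot,x)=x\ta_1-K\psi(\cdot,x),\qquad Q_j(\psi(\cdot,x))=\int_{-\infty}^x\Om_{1j}(v_0(y))\,\od y .
\end{equation}

Let $\sigma$ be the finite measure $\rho_1(a;v_0(y))\,\od s\,\od y$ on $\cS_R\times\R$. By \eqref{split} and \eqref{rep}, the integrals of $L_b$ against the components of $\rho_1(\cdot\,;v)$ are locally bounded in $(\zeta,v)$. So the marginal of $\sigma$ on $\cS_R$ is tame, by dominated convergence.

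For a measurable function $0\le f\le1$ on $\cS_R\times\R$, let $\mu^f$ be the marginal of $f\sigma$ on $\cS_R$. We define
\begin{equation}\label{var}
F(\bt):=\max_{0\le f\le1}\cF_\bt(f),\qquad
\cF_\bt(f):=\int\big(\ta_\bt(a)-\vp(a,y)\big)f\,\od\sigma-\frac12\cD(\mu^f).
\end{equation}
The functional is concave by \eqref{dirichlet}. It is weak-$*$ continuous on the admissible $f$, because $K$ is integrable for $\sigma\otimes\sigma$. So the maximum is attained.

\begin{prp}\label{prp-var}
For a signed measure $\mu$ of finite energy on $\cS_R$, the following are equivalent.
\begin{itemize}
\item[(a)] $\mu=\mu^f$ for a maximizer $f$ of $\cF_\bt$.
\item[(b)] The pair $\big(\bt-(x,0),\,\mu-\psi(\cdot,x)\big)$ is monotone for every $x\in\R$.
\item[(c)] The measure $\mu$ is absolutely continuous, and there is a measurable function $X:\cS_R\to\R$ such that, almost everywhere,
\begin{equation}\label{hodo}
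\mu(a)=\psi(a,X(a)),\qquad\ta_\bt(a)-K\mu(a)=\vp(a,X(a)).
\end{equation}
\end{itemize}
There is exactly one such measure $\mu_\bt$, and $(\bt-\bt',\mu_\bt-\mu_{\bt'})$ is monotone for all $\bt,\bt'$. On each finite-dimensional space of times, $F$ is convex and has the Lipschitz gradient $\p_jF=Q_j(\mu_\bt)$. Finally, $\mu_{(x,0)}=\psi(\cdot,x)$.
\end{prp}
\begin{prf}
Put $\phi=\ta_\bt-K\mu$. By concavity, a function $f$ with $\mu^f=\mu$ is a maximizer if and only if, $\sigma$-almost everywhere,
\begin{equation}\label{EL}
f=1\ \hbox{ where }\ \vp(a,y)<\phi(a),\qquad f=0\ \hbox{ where }\ \vp(a,y)>\phi(a).
\end{equation}
By \eqref{init}, condition (b) says that $(\phi-\vp(\cdot,x))(\mu-\psi(\cdot,x))\ge0$.

Assume (a). If $\phi(a)>\vp(a,x)$, then $f(a,y)=1$ for $y\le x$, so $\mu(a)\ge\psi(a,x)$. The opposite case is symmetric. This proves (b).

Assume (b). The function $\phi$ is finite $|\mu|$-almost everywhere. Letting $x\to\pm\infty$, we see that the singular part of $\mu$ vanishes. For almost every $a$ the inequality then holds for all rational $x$, and so for all $x$. Let $X(a)$ be the smallest solution of
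\[
\vp(a,X)+\psi(a,X)=\phi(a)+\mu(a).
\]
The numbers $\phi(a)-\vp(a,X)$ and $\mu(a)-\psi(a,X)$ have sum zero and non-negative product. So both vanish, which is (c).

Assume (c). Then the indicator function of $\{y<X(a)\}$ has marginal $\mu$ and satisfies \eqref{EL}. This gives (a).

Since $\vp$ and $\psi$ are non-decreasing, the difference of two solutions of \eqref{hodo} is a monotone pair. Lemma \ref{lem-energy} now shows that $\mu_\bt$ is unique and that $Q_j(\mu_\bt)$ is Lipschitz. These numbers form a subgradient of the convex function $F$, so they form its gradient. For $\bt=(x,0)$, equation \eqref{hodo} holds with $X\equiv x$.
\end{prf}

\subsection{Convergence of soliton ensembles}

\begin{defn}
A \emph{soliton ensemble} is a family $(\tau_\ep)_{0<\ep<1}$ of tau functions \eqref{tau} with real $c_n$, such that all $a_n$ lie in a fixed $\cS_R$ and the quantities
\[
\ep N\qquad\hbox{and}\qquad\ep^2\sum_{m\ne n}K(a_m,a_n)
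\]
are bounded. We put $F_\ep:=\ep^2\log\tau_\ep$. The ensemble \emph{has initial datum} $v_0$ if
\[
\p_1\p_jF_\ep(x,0)\longrightarrow\Om_{1j}(v_0(x))\qquad\hbox{for every }j\in\sE_{>0},
\]
in the sense of distributions in $x$.
\end{defn}

The constants $c_n$ are unrestricted, and the $a_n$ are not required to have a limiting distribution.

\begin{thm}\label{mainthm}
Let $v_0:\R\to\cU$ be bounded and measurable with compact support, and let $F$ be given by \eqref{var}.
\begin{itemize}
\item[(i)] There is a soliton ensemble with initial datum $v_0$.
\item[(ii)] For every soliton ensemble with initial datum $v_0$, every real $\bt$ and every $j$,
\[
\lim_{\ep\to0}\big(\p_jF_\ep(\bt)-\p_jF_\ep(0)\big)=\p_jF(\bt)-\p_jF(0),
\]
and the convergence is bounded.
\end{itemize}
Consequently $F_\ep\to F$ up to affine functions, and $\p_j\p_kF_\ep\to\p_j\p_kF$ as distributions on every finite-dimensional coordinate space of times containing $t_j$ and $t_k$. For each fixed $\bb$, the densities $\p_1\p_jF_\ep(x,\bb)$ tend to $\p_1\p_jF(x,\bb)$ as distributions in $x$.
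\end{thm}

To prove it, we write
\[
\tau_\ep=\sum_Se^{E_\bt(S)/\ep^2},\qquad
E_\bt(S):=\ep\sum_{n\in S}(\ta_\bt(a_n)-c_n)-\frac{\ep^2}2\sum_{\substack{m,n\in S\\ m\ne n}}K(a_m,a_n).
\]
Let $\nu^S$ be the measure with mass $\ep$ at each $a_n$, $n\in S$. A family of subsets $S_\ep$ is \emph{$\bt$-dominant} if $\max_SE_\bt(S)-E_\bt(S_\ep)\to0$. Limits of measures on $\cS_R$ are vague limits. Mass lost at $s=0$ does not affect the $Q_j$, since $\ta_j$ vanishes there.

\begin{lem}\label{lem-exch}
For any soliton ensemble, every sequence $\ep\to0$ has a subsequence with the following properties. For each $\bt$ there is a measure $\nu_\bt$ of finite energy such that $\nu^{S_\ep}\to\nu_\bt$ for every $\bt$-dominant family, and $\p_jF_\ep(\bt)\to Q_j(\nu_\bt)$. All pairs $(\bt-\bt',\nu_\bt-\nu_{\bt'})$ are monotone.
\end{lem}
\begin{prf}
Let $S_\ep$ be $\bt$-dominant and $S'_\ep$ be $\bt'$-dominant, and suppose that their measures converge to $\nu$ and $\nu'$ along a common sequence. Truncating $K$ from above and using the energy bound of the ensemble, we see that $\nu$ and $\nu'$ have finite energy. In particular they have no atoms. Put
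\[
\bd=\bt-\bt',\qquad\mu=\nu-\nu',\qquad\mu_\ep=\nu^{S_\ep}-\nu^{S'_\ep}.
\]
We claim that $(\bd,\mu)$ is monotone.

Let $J=\{i\}\times[s_1,s_2]$ with $s_1>0$, and exchange the solitons that $S_\ep$ and $S'_\ep$ have in $J$. This cannot increase $E_\bt(S_\ep)+E_{\bt'}(S'_\ep)$ by more than $o(1)$, uniformly in $J$. The constants $c_n$ cancel in the difference. So do the interactions inside $J$ and those inside its complement. What remains is
\begin{equation}\label{exch}
\int_J\ta_{\bd}\,\od\mu_\ep-\iint_{J\times J^c}K\,\od\mu_\ep\,\od\mu_\ep\ge-o(1).
\end{equation}

Average \eqref{exch} over the translates of $J$ by $\xi\in[0,\eta]$. The proportion of translates that separate two points at distance $d$ is at most $2d/\eta$. So the averaged integrands are continuous, also on the diagonal and at $s=0$, and we may let $\ep\to0$. Then we let $\eta\to0$, using that $\mu$ has finite energy. The result is
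\[
\int_J(\ta_{\bd}-K\mu)\,\od\mu\ge-\cD(\mu|_J).
\]
Cut $J$ into short intervals and add the corresponding inequalities. The sum of the right-hand sides tends to zero with the mesh, because $K$ is integrable for $|\mu|\otimes|\mu|$ and the diagonal is a null set. This proves the claim.

Now choose a subsequence along which the measures of exact maximizers of $E_\bt$ converge for every rational $\bt$. Let $\bt$ be arbitrary. By the claim and \eqref{lip}, the numbers $Q_j$ of any limit point of any $\bt$-dominant family are limits of those at nearby rational times. So all these limit points are one measure $\nu_\bt$, and the pairs in the statement are monotone.

Finally, $\p_jF_\ep(\bt)$ is the mean of $Q_j(\nu^S)$ with the weights $e^{E_\bt(S)/\ep^2}/\tau_\ep$. The subsets with $E_\bt(S)\le\max E_\bt-\sqrt\ep$ have total weight at most $2^Ne^{-\ep^{-3/2}}$, which tends to zero. Any family of the remaining subsets is dominant. Hence $\p_jF_\ep(\bt)\to Q_j(\nu_\bt)$.
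\end{prf}

\noindent{\it Proof of Theorem \ref{mainthm}:} \
(i) If $\sigma=0$, take $\tau_\ep=1$. Otherwise let $(a_n,y_n)_{n\ge1}$ be independent random points with law $\sigma/|\sigma|$, where $|\sigma|$ is the total mass. Put
\[
N=\lfloor|\sigma|/\ep\rfloor,\qquad c_n=\vp(a_n,y_n),\qquad S^x_\ep=\{n\le N: y_n<x\}.
\]
By the strong law of large numbers, and its version for U-statistics \cite{Ho}, the following hold almost surely.
\begin{itemize}
\item The $a_n$ are distinct and define a soliton ensemble.
\item The measure with mass $\ep$ at each $(a_n,y_n)$, $n\le N$, tends to $\sigma$.
\item For every rational $x$ we have $\nu^{S^x_\ep}\to\psi(\cdot,x)$ and $E_{(x,0)}(S^x_\ep)\to\cF_{(x,0)}(1_{y<x})$.
\end{itemize}
The last limit is $F(x,0)$, by \eqref{init} and \eqref{EL}.

For any other family $S_\ep$, a limit point of its measures on $\cS_R\times\R$ has the form $f\sigma$ with $0\le f\le1$. Replace $K$ by the bounded continuous kernel $\min(K,M)$, pass to the limit, and then let $M\to\infty$. Along the subsequence in question this gives
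\[
\limsup E_{(x,0)}(S_\ep)\le\cF_{(x,0)}(f)\le F(x,0).
\]
So $S^x_\ep$ is dominant. In Lemma \ref{lem-exch} we therefore have $\nu_{(x,0)}=\psi(\cdot,x)$ for rational $x$, and then for all $x$ by \eqref{lip}. The derivatives $\p_jF_\ep$ are bounded, because $\ep N$ is. By \eqref{init}, the ensemble has initial datum $v_0$.

(ii) Take $R$ large enough for both $v_0$ and the ensemble, and take a subsequence as in Lemma \ref{lem-exch}. The function $Q_j(\nu_{(x,0)})$ is Lipschitz in $x$, and by hypothesis its derivative is $\Om_{1j}(v_0)$. By \eqref{init} and Lemma \ref{lem-energy},
\[
\nu_{(x,0)}=\nu_*+\psi(\cdot,x)
\]
for a measure $\nu_*$ that does not depend on $x$.

The monotonicity in Lemma \ref{lem-exch} now says that $\nu_\bt-\nu_*$ satisfies condition (b) of Proposition \ref{prp-var}. So $\nu_\bt=\nu_*+\mu_\bt$, and
\[
\p_jF_\ep(\bt)\to Q_j(\nu_*)+\p_jF(\bt).
\]
After subtracting the value at $\bt=0$, the limit does not depend on the subsequence. The remaining assertions follow by dominated convergence.
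\hfill$\Box$

\subsection{The limit before and after breaking}

In this subsection all values of $v$ satisfy $r_i(v)\le R$, and $c(\bb)$ is the speed of Lemma \ref{lem-comp}. The subscript $\bb$ denotes a linear combination, as in $k_\bb=\sum_jb_jk_j$.

\begin{thm}\label{thm-local}
\begin{itemize}
\item[(i)] The difference $\p_jF(x,\bb)-\p_jF(x,0)$ depends only on the restriction of $v_0$ to $[x-c(\bb),x+c(\bb)]$.
\item[(ii)] Let $v(x,t)\in\cU$ be a $C^1$ solution of the dispersionless flow $\p_tk_1=\p_xk_\bb$ on a trapezoid
\[
0\le t\le T,\qquad|x-x_0|\le D-c(\bb)\,t,
\]
and suppose that $v=v_0$ on its base. Then $\p_1\p_jF(x,t\bb)=\Om_{1j}(v(x,t))$ on the trapezoid, for every $j$.
\end{itemize}
\end{thm}
\begin{prf}
(i) Put $\bt=(x,\bb)$ and $x_\pm=x\pm c(\bb)$. Apply Lemma \ref{lem-comp} to the differences between $\bt$ and $(x_\pm,0)$. We get
\[
\psi(\cdot,x_-)\le\mu_\bt\le\psi(\cdot,x_+),\qquad\vp(\cdot,x_-)\le\ta_\bt-K\mu_\bt\le\vp(\cdot,x_+).
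\]
So $X$ in \eqref{hodo} can be taken with values in $[x_-,x_+]$. For $\tilde\mu=\mu_\bt-\psi(\cdot,x)$, equations \eqref{hodo} are equivalent to
\[
\tilde\mu(a)=\int_x^{X(a)}\rho_1(a;v_0(y))\,\od y,\qquad\ta_\bb(a)-K\tilde\mu(a)=\int_x^{X(a)}p_1(a;v_0(y))\,\od y .
\]
These involve $v_0$ only on $[x_-,x_+]$. So the same $X$ and $\tilde\mu$ solve the problem for any datum that agrees with $v_0$ there. The difference in the statement is $Q_j(\tilde\mu)$.

(ii) Define a velocity by $V=p_\bb/p_1$ in the gaps and $V=\rho_\bb/\rho_1$ in the bands. By Proposition \ref{prp-rep},
\begin{equation}\label{vel}
p_\bb=Vp_1,\qquad\rho_\bb=V\rho_1 .
\end{equation}
The pairs $\big((c(\bb),\pm\bb),\,c(\bb)\rho_1\pm\rho_\bb\big)$ are monotone, because $c(\bb)p_1\pm p_\bb$ vanishes in the bands. Lemma \ref{lem-comp} gives $|V|\le c(\bb)$ on $\cS_R$.

By \eqref{kostant}, the quotient $\gamma=(\beta_i,k_\bb)/(\beta_i,k_1)$ is a polynomial in $k_1$, $z$ and $v$. It is invariant under the reflections of the colour of $i$. By Proposition \ref{prp-bdry}(iii) it is analytic in $(s,v)$. In the gap $V=\gamma$, and in the band
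\[
V=\gamma+2\kappa\,\frac{\p_s\gamma}{\p_s\kappa}.
\]
By Proposition \ref{prp-bdry}(iv), $V$ extends across $s=r_i$ as a locally Lipschitz function of $(s,v)$. So for each $a$ the characteristic $\dot x=-V$ through a point $(x,t)$ of the trapezoid meets the base at a unique point $X(a;x,t)$.

The form $k_1\od x+k_\bb\od t$ is closed for $\zeta$ inside $\Sigma$. By continuity, its integrals over closed paths vanish on $\p\Sigma$ as well. Hence we can define a measure $\mu(x,t)$ by
\[
\mu(x,0)=\psi(\cdot,x),\qquad\od\mu=\rho_1\,\od x+\rho_\bb\,\od t .
\]
It is a Lipschitz function of $(x,t)$ with values in $L^1(\cS_R)$. By \eqref{init} and \eqref{rep}, the function $\phi=\ta_{(x,t\bb)}-K\mu(x,t)$ satisfies
\[
\phi(x,0)=\vp(\cdot,x),\qquad\od\phi=p_1\,\od x+p_\bb\,\od t .
\]

By \eqref{vel}, both $\mu$ and $\phi$ solve the transport equation $\p_t=V\p_x$. Its coefficient is locally Lipschitz, so they are constant along characteristics. That is, $\mu=\psi(a,X)$ and $\phi=\vp(a,X)$. This is \eqref{hodo}, so $\mu(x,t)=\mu_{(x,t\bb)}$. Finally, $\p_xQ_j(\mu)=Q_j(\rho_1)=\Om_{1j}(v)$.
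\end{prf}

\begin{rmk}
By part (i), the limiting densities are also defined for bounded data that do not decay, such as periodic data. One truncates the datum far from the point of interest.
\end{rmk}

After breaking, each node may have several bands. Write $\phi_\bt=\ta_\bt-K\mu_\bt$. An open set $O$ in a finite-dimensional coordinate space of times is a \emph{finite-band region} if there are finite unions of intervals $B_i(\bt)\subset(0,R]$, with endpoints continuous in $\bt\in O$, that have the following property. Near any $(s,\bt)$ with $s$ not an endpoint, $\phi_\bt(i,s)$ is independent of $\bt$ if $s\in B_i(\bt)$, and $\mu_\bt(i,s)$ is independent of $\bt$ otherwise.

\begin{prp}\label{prp-whitham}
For $\bt$ in a finite-band region there is a Galois cover of the $z$-line, with group contained in $W$, branched at most over $0$, $\infty$ and the band endpoints. It carries equivariant $\fh$-valued differentials $\od k_j$ with purely imaginary periods, with poles only over $\infty$, and with $k_j=H_j\zeta^j+O(\zeta^{-1})$. They satisfy
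\[
k_j=H_j\zeta^j-\sum_l\frac{\p_j\p_lF}{l}H_{-l}\zeta^{-l},
\]
and, in the sense of distributions on $O$, the Whitham equations $\p_l\,\od k_j=\p_j\,\od k_l$.
\end{prp}
\begin{prf}
Let $u_\bt=\re\sum_jt_jH_j\zeta^j+G\mu_\bt$. By Lemma \ref{lem-energy}, the difference quotients of $G\mu_\bt$ in $t_j$ have bounded Dirichlet integrals, and they tend to zero uniformly at infinity. So the difference quotients of $u_\bt$ have weak limit points in $H^1_{\mathrm{loc}}(\C)$.

Any limit point $\dot u$ is equivariant, harmonic off the bands, and equal to $\re H_j\zeta^j+O(\zeta^{-1})$ at infinity. On the ray of $i$, the function $(\beta_i,\dot u)$ vanishes on $B_i(\bt)$ and is harmonic across the rest of the ray, away from the endpoints. The difference of two such functions has zero Dirichlet integral. This follows by integration by parts, since a finite set has zero capacity. Hence $\p_ju_\bt$ exists.

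Write $\p_ju_\bt=\re k_j$, with $k_j$ holomorphic inside $\Sigma$. By \eqref{multipole} we can choose $k_j$ to have the stated expansion. Across each real $z$-interval between endpoints, $\re k_j$ continues harmonically by the reflection $-g$. Here $g$ is the product of those $s_i$, $i\in I_\pm$, for which the interval lies outside $B_i(\bt)$.

The monodromy of $\re k_j$ is thus generated by products $gg'\in W$, and $\re k_j$ is single-valued on the corresponding cover. So the periods of $\od k_j$ are imaginary. The local finiteness of the Dirichlet integral excludes poles at the finite branch points. The Whitham equations state that the mixed derivatives of $u_\bt$ commute.
\end{prf}

This is the form of the Whitham equations given in \cite{FFM, Kr}.

\subsection{Reduction to the non simply-laced types}\label{sec-red}

The algebras of types $B_m$, $C_m$, $F_4$ and $G_2$ are the fixed subalgebras $\mathring\fg^\Gamma$ of a cyclic group $\Gamma$ of diagram automorphisms of $D_{m+1}$, $A_{2m-1}$, $E_6$ and $D_4$. The hierarchy of $\mathring\fg^\Gamma$ is the restriction of that of $\mathring\fg$ to $\Gamma$-invariant fields and times, and the tau functions restrict accordingly; see \cite{LRZ} and \cite[\S4.2]{CW}. We take the fixed set $\cU^\Gamma$ as the domain of initial values.

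\begin{thm}\label{thm-red}
If $v_0$ takes values in $\cU^\Gamma$, then the ensemble in Theorem \ref{mainthm}(i) can be chosen $\Gamma$-invariant. Hence Theorems \ref{mainthm} and \ref{thm-local} hold for the hierarchy of $\mathring\fg^\Gamma$, with invariant ensembles and with $F$ restricted to the invariant times.
\end{thm}
\begin{prf}
The group $\Gamma$ fixes $H_1$, so it acts on $\fh$ and on its roots. It fixes $\im(e^{\pi\ri/2h}H_1)$, which is strictly dominant, so it permutes the $\al_i$. It preserves the colours, because $I_+$ consists of the nodes with $(\al_i,H_1)$ real.

For invariant $v$ the function $k_1$ is $\Gamma$-fixed. So $\sigma$ and $\vp$ are invariant under the permutation of the nodes. In the proof of Theorem \ref{mainthm}(i), sample only from one node of each orbit, and add the images of every sampled soliton with the same $c_n$.

Two solitons of one orbit have orthogonal roots, so their interaction is bounded. These pairs contribute $O(\ep)$ to the energy. The laws of large numbers apply to the other pairs, and the rest of the proof is unchanged. The tau function obtained is $\Gamma$-invariant, so its solution is invariant at invariant times.
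\end{prf}

\section{Examples}

The kernel can be read off from the Dynkin diagram. Let $\mathsf A$ be its adjacency matrix, and let $T_n$ be the Chebyshev polynomials. Denote by $\beta_i(n)$ the root of the $w$-orbit of $\beta_i$ that is attached to the ray $\arg\zeta=n\pi/h$. Then
\[
\beta_i(n+1)+\beta_i(n-1)=\sum_{i'\sim i}\beta_{i'}(n).
\]
This is the Chebyshev recursion, so
\begin{equation}\label{cheb}
K\big((i,s),(i',s')\big)=-\sum_{n=0}^{2h-1}2\,T_n(\mathsf A/2)_{ii'}\,\log\big|s^{1/h}-e^{n\pi\ri/h}s'^{1/h}\big| .
\end{equation}

\subsection{The $A_1$ case}

Here $H_j=\al_1$ and $k_1=\al_1\sqrt{z-r}$. The KdV field is $2\Om_{11}=r$, and $\cU$ is the half-line $r\ge0$. We have
\[
\ta_j=2s^{j/2},\qquad p_1=2\sqrt{s-r}\quad(s>r),\qquad\rho_1=\frac1{2\pi\sqrt{r-s}}\quad(s<r),
\]
and
\[
K(s,s')=2\log\left|\frac{\sqrt s+\sqrt{s'}}{\sqrt s-\sqrt{s'}}\right| .
\]
Suppose that the datum has a single hump. Then $\{y:r(y)>s\}$ is an interval, and $\vp(s,y)$ is constant on it. So $\cF_\bt(f)$ depends only on the density $\mu^f$, which ranges between $0$ and $\psi(\cdot,\infty)$. This is the problem of Lax and Levermore.

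\subsection{Other examples}

\begin{itemize}
\item {\bf The $A_\ell$ case.} This is the Gelfand--Dickey hierarchy. The domain $\cU$ consists of the polynomials $\prod_{n=0}^\ell(p-y_n)$ with real roots of sum zero. Up to a common factor, the $r_i$ are the absolute values of their critical values. The two colours correspond to the local maxima and the local minima.

\item {\bf The $A_2$ case.} This is the Boussinesq hierarchy. Put $\xi=s^{1/3}$ and $\eta=s'^{1/3}$. For solitons of the same and of different colours, \eqref{cheb} gives respectively
\[
K=\log\frac{\xi^2+\xi\eta+\eta^2}{(\xi-\eta)^2},\qquad K=\log\frac{(\xi+\eta)^2}{\xi^2-\xi\eta+\eta^2}.
\]

\item {\bf Topological solutions.} By the string equation, the genus zero part of the topological solution, taken at a point $v^*$ of the small phase space, has the initial datum $v^*+(0,\dots,0,x)$, up to a common rescaling of the times. Let $v^*\in\cU^\circ$. Keep this datum on a short interval around $x=0$, and set it equal to zero elsewhere. By Theorem \ref{thm-local}(ii), $F$ agrees near $\bt=0$ with the genus zero FJRW potential, up to an affine function. So this potential is the value of the maximization problem \eqref{var} and the limit of $\ep^2\log\tau$ for positive multi-soliton tau functions. The function $F$, which depends on the chosen interval, continues it to all real times.
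\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BD} T.~Bonnemain, B.~Doyon, Soliton gas of the integrable Boussinesq equation and its generalised hydrodynamics, SciPost Phys. 18 (2025).

\bibitem{BJM} R.~Buckingham, R.~Jenkins, P.~Miller, Semiclassical soliton ensembles for the three-wave resonant interaction equations, Comm. Math. Phys. 354 (2017).

\bibitem{CW} M.~Cafasso, C.-Z.~Wu, Borodin--Okounkov formula, string equation and topological solutions of Drinfeld--Sokolov hierarchies, arXiv:1505.00556.

\bibitem{DM} P.~Deift, K.~McLaughlin, A continuum limit of the Toda lattice, Mem. Amer. Math. Soc. 131 (1998).

\bibitem{DVZ} P.~Deift, S.~Venakides, X.~Zhou, New results in small dispersion KdV by an extension of the steepest descent method for Riemann--Hilbert problems, Int. Math. Res. Not. (1997).

\bibitem{Do} P.~Dorey, Root systems and purely elastic S-matrices, Nuclear Phys. B 358 (1991).

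\bibitem{DSY} B.~Doyon, H.~Spohn, T.~Yoshimura, A geometric viewpoint on generalized hydrodynamics, Nuclear Phys. B 926 (2018).

\bibitem{DS} V.~Drinfeld, V.~Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985).

\bibitem{FJR} H.~Fan, T.~Jarvis, Y.~Ruan, The Witten equation, mirror symmetry, and quantum singularity theory, Ann. of Math. 178 (2013).

\bibitem{FFM} H.~Flaschka, M.~G.~Forest, D.~McLaughlin, Multiphase averaging and the inverse spectral solution of the Korteweg--de Vries equation, Comm. Pure Appl. Math. 33 (1980).

\bibitem{Ho} W.~Hoeffding, The strong law of large numbers for U-statistics, Univ. North Carolina Inst. Statist. Mimeo Ser. 302 (1961).

\bibitem{HM} T.~Hollowood, J.~L.~Miramontes, Tau-functions and generalized integrable hierarchies, Comm. Math. Phys. 157 (1993).

\bibitem{JLM} S.~Jin, C.~D.~Levermore, D.~McLaughlin, The semiclassical limit of the defocusing NLS hierarchy, Comm. Pure Appl. Math. 52 (1999).

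\bibitem{KW} V.~Kac, M.~Wakimoto, Exceptional hierarchies of soliton equations, Proc. Sympos. Pure Math. 49 (1989).

\bibitem{KMM} S.~Kamvissis, K.~McLaughlin, P.~Miller, Semiclassical soliton ensembles for the focusing nonlinear Schr\"odinger equation, Ann. of Math. Stud. 154, Princeton, 2003.

\bibitem{Ko59} B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959).

\bibitem{Ko63} B.~Kostant, Lie group representations on polynomial rings, Amer. J. Math. 85 (1963).

\bibitem{Kos} I.~Kostov, Solvable statistical models on a random lattice, Nuclear Phys. B Proc. Suppl. 45A (1996).

\bibitem{Kr} I.~Krichever, Method of averaging for two-dimensional ``integrable'' equations, Funct. Anal. Appl. 22 (1988).

\bibitem{LL} P.~Lax, C.~D.~Levermore, The small dispersion limit of the Korteweg--de Vries equation I, II, III, Comm. Pure Appl. Math. 36 (1983).

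\bibitem{LRZ} S.-Q.~Liu, Y.~Ruan, Y.~Zhang, BCFG Drinfeld--Sokolov hierarchies and FJRW-theory, Invent. Math. 201 (2015).

\bibitem{OTU} D.~Olive, N.~Turok, J.~Underwood, Affine Toda solitons and vertex operators, Nuclear Phys. B 409 (1993).

\bibitem{Sa} K.~Saito, Polyhedra dual to the Weyl chamber decomposition: a pr\'ecis, Publ. Res. Inst. Math. Sci. 40 (2004).

\bibitem{Ve} S.~Venakides, The zero dispersion limit of the Korteweg--de Vries equation with periodic initial data, Trans. Amer. Math. Soc. 301 (1987).

\bibitem{Wu} C.-Z.~Wu, Tau functions and Virasoro symmetries for Drinfeld--Sokolov hierarchies, Adv. Math. 306 (2017).

\end{thebibliography}

\end{document}
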